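\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\II}{\mathbb I}
\newcommand{\K}{\Bbbk}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}_q}
\newcommand{\qdet}{\mathrm{det}_q\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\title{Left quantum groups without the Diamond Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauve and Taft proved that their bialgebra $\SLt(n)$, $n\geq2$, has a left
antipode and no right antipode. We give a short proof of this theorem, for the
same left antipode, using only linear algebra. One unipotent linear map on the
free algebra takes the place of the Diamond Lemma. The proof also shows, for
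every $n$, that no left antipode is an algebra antimorphism.
\end{abstract}

\maketitle

\section*{Notation}

Fix a field $\K$, a nonzero $q\in\K$ and an integer $n\geq2$, and put
$[n]=\{1,\ldots,n\}$. The letters $I,J,K,L$ stand for tuples with entries in
$[n]$, and juxtaposition means concatenation. We write $\ell(I)$ for the number
of \emph{inversions} of $I=(i_1,\ldots,i_r)$, that is, of pairs $s<t$ with
$i_s>i_t$. The set of rearrangements of $(1,\ldots,n)$ is $\Sym_n$, and
$\hat\imath$ is the tuple $(1,\ldots,n)$ with $i$ left out.

Identity maps are written $\II$, and the $n\times n$ identity matrix is
$\II_n$. For subspaces $U,V$ of an algebra, $UV$ is the span of the products
$uv$ with $u\in U$, $v\in V$.

\section{Introduction}\label{sec:intro}

Consider a $\K$-bialgebra $H$ with product $m$, unit $\mu$, coproduct $\Delta$
and counit $\varepsilon$. Linear maps $H\to H$ are multiplied by convolution,
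$f\ast g=m(f\otimes g)\Delta$. A linear map $S$ is a \emph{left antipode} if
$S\ast\II=\mu\varepsilon$, and a \emph{right antipode} if
$\II\ast S=\mu\varepsilon$. When a left antipode exists, $H$ is a
\emph{left Hopf algebra}. When both kinds exist, they agree and $H$ is a Hopf
algebra.

Green, Nichols and Taft \cite{GNT} discovered that one kind can exist without
the other. Nichols and Taft \cite{NT} then gave examples in which no left
antipode is an algebra antimorphism. There one cannot define $S$ by checking
relations. Instead, one obtains a basis of words from Bergman's Diamond Lemma
\cite{Ber} and prescribes $S$ on that basis.

Rodr\'{\i}guez-Romo and Taft \cite{RT} used this method to build a one-sided
version $\SLt(2)$ of the quantum group $\mathrm{SL}_q(2)$. Lauve and Taft
defined $\SLt(n)$ for all $n$ and proved that it is a left, but not a right,
Hopf algebra \cite[Theorem 2]{LT}. Later work on one-sided antipodes is
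reviewed in the introduction of \cite{BFS}. We know of no proof of the
Lauve--Taft theorem other than the original one.

That proof obtains the bialgebra structure by way of an auxiliary bialgebra
$\widetilde{\mathrm M}_q(n)$ and its grouplike determinant. It then orders the
words, turns the relations into a reduction system, and appeals to the Diamond
Lemma. Finally it expands both $S\ast\II$ and $\II\ast S$ on generators.

The proof below needs no monomial order, reduction system or confluence
theorem, and it quotes no outside result. Let $F$ be the free algebra, $R$ the
span of the relators, and $N$ the span of the words on which $S$ is to be
prescribed. The idea is to work with the right ideal $NRF$ rather than the
two-sided ideal $FRF$. A unipotent change of basis gives $F=N\oplus NRF$, and
multiplying this equation by $RF$ shows that the two ideals are equal. Thus we
never have to compare two ways of reducing a word. The auxiliary bialgebra is
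replaced by a one-line formula for the coproduct of a relator. The expansion of
$\II\ast S$ also disappears: a right antipode is impossible because the first
row of the generating matrix generates a proper right ideal.

Several ingredients are borrowed. The basis and the adjoint matrix, which enter
the statement of the theorem, are those of \cite{LT}. So is the passage from
generators to basis words in our second Claim, which goes back to \cite{NT,RT}.
Reading the relations as the invariance of a multilinear form, and deducing
from this a bialgebra structure and a one-sided matrix inverse, is standard
\cite{Wor,DVL}; indeed $\SLt(n)$ is one of the bialgebras $\mathcal B(w)$ of
\cite[\S4]{BDV}. The identity $FRF=NRF$ is a device familiar from proofs of the
Golod--Shafarevich inequality. Our use of it is close to Lewin's Schreier bases
for right ideals \cite{Lew} and to Anick's treatment of homogeneous relations
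whose leading words do not overlap \cite{Ani}.

Section \ref{sec:two} is only an illustration. Sections \ref{sec:general} and
\ref{sec:main} contain the definitions and the whole proof, for all $n\geq2$.

\section{The Case $n=2$}\label{sec:two}

The algebra $\SLt(2)$ has generators $a,b,c,d$, and its four relations are the
entries of the matrix equation
\[
\begin{pmatrix} d&-qb\\ -q^{-1}c&a\end{pmatrix}
\begin{pmatrix} a&b\\ c&d\end{pmatrix}=\II_2 .
\]
Up to scalars, the relators are
\[
ca-q\,ac,\qquad cb-q\,ad+q,\qquad da-q\,bc-1,\qquad db-q\,bd .
\]
Let $T$ be the linear map on the free algebra which finds the leftmost factor
$ca$, $cb$, $da$ or $db$ of a word and substitutes the corresponding relator
for it. Words with no such factor are left fixed. For instance,
\[
T(cdab)=c\,(da-q\,bc-1)\,b=cdab-q\,cbcb-cb .
\]
The row indices of the last three words are $2211$, $2121$ and $21$, with $4$,
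$3$ and $1$ inversions. In the same way, $T$ changes any word only by terms
with fewer inversions, so it is invertible. We shall see that it carries the
monomial ideal $(ca,cb,da,db)$ onto the defining ideal of $\SLt(2)$.

\section{The General Case}\label{sec:general}

Let $F$ be the free $\K$-algebra on the entries of an $n\times n$ matrix
$X=(X_{ij})$. Its words are the products
$X_{I,J}=X_{i_1j_1}\cdots X_{i_rj_r}$ with $I,J\in[n]^r$ and $r\geq0$; we call
$I$ the \emph{row tuple} of $X_{I,J}$. The usual bialgebra structure on $F$ is
\[
\Delta(X_{I,J})=\sum_{K\in[n]^r}X_{I,K}\otimes X_{K,J},\qquad
\varepsilon(X_{I,J})=\delta_{I,J}.
\]

\begin{definition}
For $I\in[n]^n$, put $e_I=(-q)^{-\ell(I)}$ if $I\in\Sym_n$, and $e_I=0$
otherwise. Let $R\subseteq F$ be the span of the \emph{relators}
\[
R_J=\sum_{I\in[n]^n}e_I\,X_{I,J}\;-\;e_J1\qquad(J\in[n]^n),
\]
and put $H=\SLt(n)=F/FRF$. We keep the symbols $X_{ij}$ and $X_{I,J}$ for their
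images in $H$.
\end{definition}

\begin{remark}
This is the algebra of \cite{LT}. There the ideal is generated by $D-1$ and the
elements $E_J=D_J-e_JD$, where $D_J=\sum_Ie_IX_{I,J}$ and $D=D_{(1,\ldots,n)}$.
The two ideals agree because $R_{(1,\ldots,n)}=D-1$ and $R_J=E_J+e_J(D-1)$.
\end{remark}

\begin{definition}
Let $\omega=(n,\ldots,2,1)$. A word is \emph{reducible} if $\omega$ occurs as a
block of consecutive entries in its row tuple, and \emph{irreducible}
otherwise. Let $N\subseteq F$ be the span of the irreducible words, among which
is the empty word $1$.
\end{definition}

\section{Main Results}\label{sec:main}

\begin{proposition}\label{prop:split}
The ideal $FRF$ has the following properties.

\noindent\textit{1.} It is a coideal, so $H$ is a quotient bialgebra of $F$.

\noindent\textit{2.} $F=N\oplus FRF$, so the irreducible words form a basis
of $H$.
\end{proposition}

\begin{proof}[Proof (1)]
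As $\Delta$ and $\varepsilon$ are algebra maps, it is enough to note that
$\varepsilon(R_J)=e_J-e_J=0$ and
\[
\Delta(R_J)=\sum_K(R_K+e_K1)\otimes X_{K,J}-e_J\,1\otimes1
=\sum_KR_K\otimes X_{K,J}+1\otimes R_J.\qedhere
\]
\end{proof}

\begin{proof}[Proof (2)]
The entries of $\omega$ are distinct, so two occurrences of $\omega$ cannot
overlap. Hence each reducible word has exactly one factorization
$uX_{\omega,J}v$ into words with $u$ irreducible: the first occurrence of
$\omega$ gives one, and a later occurrence would leave the first inside $u$.
We may therefore define a linear map $T:F\to F$ by
\[
T(u)=u,\qquad T(uX_{\omega,J}v)=e_\omega^{-1}\,uR_Jv
\qquad(u\text{ irreducible},\ v\text{ any word}).
\]

Rearranging or deleting a block $\omega$ lowers the number of inversions of a
tuple. Indeed, the number inside the block drops, and the number of the others
does not rise. So $\II-T$ sends each word to a combination of words whose row
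tuples have fewer inversions. Thus $\II-T$ is locally nilpotent, and $T$ is
bijective with inverse $\sum_{k\geq0}(\II-T)^k$.

Since $T$ fixes $N$ and maps the span of the reducible words onto $NRF$, we get
\[
F=N\oplus NRF .
\]
Multiplying on the right by $RF$ gives $FRF=NRF+NR(FRF)=NRF$.
\end{proof}

\begin{notation}
Let $X^{ji}$ be $X$ without row $j$ and column $i$. Its quantum determinant is
$\qdet X^{ji}=\sum_K(-q)^{-\ell(K)}X_{K,\hat\imath}$, summed over the $K$ with
$Kj\in\Sym_n$. For these $K$ we have $\ell(Kj)=\ell(K)+n-j$. So the
\emph{quantum adjoint matrix} $A\in M_n(H)$ has entries
\begin{equation}\label{eq:adjoint}
A_{ij}:=(-q)^{j-i}\,\qdet X^{ji}
=(-q)^{n-i}\sum_{K\in[n]^{n-1}}e_{Kj}\,X_{K,\hat\imath}.
\end{equation}
\end{notation}

Proposition \ref{prop:split} permits the following definition, which gives the
map of \cite[Definition 3]{LT}.

\begin{definition}
Let $S:H\to H$ be the linear map with $S(1)=1$ and
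\begin{equation}\label{eq:S}
S(X_{I,J})=A_{i_rj_r}\cdots A_{i_1j_1}
\qquad\text{whenever $X_{I,J}$ is irreducible.}
\end{equation}
\end{definition}

\begin{theorem}[Lauve--Taft]\label{thm:main}
The map $S$ is a left antipode of the bialgebra $H=\SLt(n)$, and $H$ has no
right antipode.
\end{theorem}

\begin{proof}
All computations take place in $H$.

\smallskip
\par\noindent\emph{Claim:} $AX=\II_n$.

\noindent By \eqref{eq:adjoint} and the relation $R_{\hat\imath k}=0$,
\[
\sum_jA_{ij}X_{jk}=(-q)^{n-i}\sum_{K,j}e_{Kj}\,X_{Kj,\,\hat\imath k}
=(-q)^{n-i}e_{\hat\imath k}=\delta_{ik},
\]
since $\hat\imath k\in\Sym_n$ only for $k=i$, and $\ell(\hat\imath\,i)=n-i$.

\smallskip
\par\noindent\emph{Claim:} $S\ast\II=\mu\varepsilon$.

\noindent It suffices to check this on an irreducible word $X_{I,J}$. Every
$X_{I,K}$ has the same row tuple, so \eqref{eq:S} applies to it. Summing over
$k_1$, then $k_2$, and so on, and using $AX=\II_n$ each time, we find
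\[
(S\ast\II)(X_{I,J})
=\sum_KA_{i_rk_r}\cdots A_{i_1k_1}\,X_{k_1j_1}\cdots X_{k_rj_r}
=\delta_{I,J}\,1 .
\]

\smallskip
\par\noindent\emph{Claim:} $1\notin X_{11}H+\cdots+X_{1n}H$.

\noindent If $u$ is irreducible then so is $X_{1j}u$, because $\omega$ does not
begin with $1$. This right ideal is therefore spanned by basis words other
than $1$.

\smallskip
A right antipode $S'$ would satisfy $\sum_jX_{1j}S'(X_{j1})=1$, which the last
Claim forbids.
\end{proof}

We close with two by-products of the argument. The first was obtained for $n=2$
in \cite{RT}.

\begin{corollary}
No left antipode of $\SLt(n)$ is an algebra antimorphism.
\end{corollary}

\begin{proof}
Suppose $S'$ is one, and put $Y_{ij}=S'(X_{ij})$, so that $YX=\II_n$. Applying
$S'$ to the relation $R_{k\hat\imath}=0$ gives
\[
\sum_j\Big(\sum_Ke_{jK}\,S'(X_{K,\hat\imath})\Big)Y_{jk}
=e_{k\hat\imath}=(-q)^{1-i}\delta_{ik}.
\]
So $Y$ has a left inverse, which must equal its right inverse $X$. But
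$XY=\II_n$ contradicts the last Claim.
\end{proof}

\begin{remark}
Little about the scalars $e_I$ was used. Let $d\geq2$, and take any scalars
$(e_I)_{I\in[n]^d}$ for which the $n^{d-1}\times n$ matrix $E=(e_{Kj})$ has
rank $n$. Let $\omega$ be the lexicographically largest tuple with
$e_\omega\neq0$, and suppose that two occurrences of $\omega$ cannot overlap.
Then the relators $R_J$, $J\in[n]^d$, again define a left Hopf algebra with no
right antipode.

Three changes to the proof suffice. The map $\II-T$ is now locally nilpotent
because it shortens row tuples or lowers them lexicographically. The relations
say $MX=E$, where $M_{L,j}=\sum_Ke_{Kj}X_{K,L}$, so we take $A=CM$ for a scalar
matrix $C$ with $CE=\II_n$. In the last Claim, we use any row whose index is
not the first entry of $\omega$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ani}
D.~J. Anick,
\newblock `Non-commutative graded algebras and their Hilbert series',
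\newblock {\em J. Algebra} {\bf 78} (1982) 1, 120--140.

\bibitem{Ber}
G.~M. Bergman,
\newblock `The diamond lemma for ring theory',
\newblock {\em Adv. in Math.} {\bf 29} (1978) 2, 178--218.

\bibitem{BDV}
J. Bichon, M. Dubois-Violette,
\newblock `The quantum group of a preregular multilinear form',
\newblock {\em Lett. Math. Phys.} {\bf 103} (2013), 455--468; arXiv:1210.5337.

\bibitem{BFS}
L. Bottegoni, D. Ferri, P. Saracco,
\newblock `Frobenius functors and one-sided Hopf algebras in braided monoidal
categories',
\newblock {\em preprint} (2026), arXiv:2609.13028.

\bibitem{DVL}
M. Dubois-Violette, G. Launer,
\newblock `The quantum group of a non-degenerate bilinear form',
\newblock {\em Phys. Lett. B} {\bf 245} (1990), 175--177.

\bibitem{GNT}
J.~A. Green, W.~D. Nichols, E.~J. Taft,
\newblock `Left Hopf algebras',
\newblock {\em J. Algebra} {\bf 65} (1980) 2, 399--411.

\bibitem{LT}
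A. Lauve, E.~J. Taft,
\newblock `A class of left quantum groups modeled after $\mathrm{SL}_q(n)$',
\newblock {\em J. Pure Appl. Algebra} {\bf 208} (2007), 797--803;
arXiv:0908.3718 (whose numbering we follow).

\bibitem{Lew}
J. Lewin,
\newblock `Free modules over free algebras and free group algebras: the
Schreier technique',
\newblock {\em Trans. Amer. Math. Soc.} {\bf 145} (1969), 455--465.

\bibitem{NT}
W.~D. Nichols, E.~J. Taft,
\newblock `The left antipodes of a left Hopf algebra',
\newblock in: {\em Algebraists' homage}, Vol.~13 of {\em Contemp. Math.},
Amer. Math. Soc., 1982, pp. 363--368.

\bibitem{RT}
S. Rodr\'{\i}guez-Romo, E.~J. Taft,
\newblock `A left quantum group',
\newblock {\em J. Algebra} {\bf 286} (2005) 1, 154--160.

\bibitem{Wor}
S.~L. Woronowicz,
\newblock `Tannaka--Krein duality for compact matrix pseudogroups. Twisted
$\mathrm{SU}(N)$ groups',
\newblock {\em Invent. Math.} {\bf 93} (1988), 35--76.

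\end{thebibliography}
\end{document}
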